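\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\eps}{\varepsilon}
\newcommand{\Solve}{\textsc{Solve}}

\title{Rationales and the Approximation of Minimax Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner knows each cost up to an interval and wants to minimize worst-case regret. Planning for the midpoints comes within a factor of two, and it has been open since 2006 whether one can do better. We recast the problem as the joint choice of a plan and a rationale. For shortest paths, this yields a $(1+\eps)$-approximation in quasi-polynomial time, on every graph. For assignments and for $s$--$t$ cuts, the factor of two is optimal under the Unique Games Conjecture. (JEL: C61, C63, D81)
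\end{abstract}

\section{Introduction}

Plans are made before costs are known, and judged afterward. A planner who expects to be judged may want to limit her regret, the amount by which her plan costs more than the plan that turns out to be cheapest. Often all she knows is a range for each cost.

\begin{example}\label{ex:ann}
Ann can cross a river by either of two bridges or by a tunnel. Each bridge takes between 10 and 30 minutes. The tunnel takes 21 minutes.
\end{example}

If Ann plans for the midpoint of each range, she takes a bridge. That bridge may be jammed while the other is clear, so her worst-case regret is 20 minutes. In the tunnel it is only 11.

Ann can inspect all three options. A planner who must route a truck through a network, or assign workers to jobs, cannot, and minimizing worst-case regret in those problems is NP-hard. Kasperski and Zieli\'nski (2006) proved that the midpoint plan always has at most twice the least possible regret. Example \ref{ex:ann} shows that the midpoint rule can lose nearly that much.

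Is the factor of two a defect of the midpoint rule, or of the problem? To our knowledge, twenty years of work have produced no better ratio, and no constant lower bound, for the general shortest path, assignment, cut, or spanning tree problem.

Our formulation of the question resembles the model of Eyster, Li, and Ridout (2021). Their agent chooses an action together with a \emph{rationale}, a utility function that she adopts in order to defend what she has done. Her regret is measured under that rationale, which therefore sets the benchmark as well as the value of her own action. A planner who guards against the worst case appears to be the opposite sort of person, since her yardstick is picked by an adversary. Nonetheless, she behaves exactly like a rationalizer who is charged for her excuses. If $c^X$ is the cost vector least favorable to plan $X$, then the worst-case regret of $X$ equals
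\begin{equation}\label{eq:intro}
\min_{c}\Big\{\underbrace{c(X)-\min_{Y}c(Y)}_{\text{regret under rationale }c}\;+\;\underbrace{\|c-c^X\|_1}_{\text{charge}}\Big\}.
\end{equation}
After taking the tunnel, Ann can insist that both bridges took 21 minutes, which leaves no regret but incurs a charge of 22. She does better to concede that they took 10.

Expression \eqref{eq:intro} is elementary, but it tells us where to look. Once a rationale is fixed, the best plan solves an ordinary problem with known costs. All of the difficulty lies in finding the rationale. We show that this difficulty varies sharply across problems.

For shortest paths, the distances implied by a good rationale are nearly determined by their values at a few nodes. We guess those values and build the path and its rationale together, at finer and finer scales. For every $\eps>0$, this gives a path whose worst-case regret is within a factor $1+\eps$ of the optimum, in quasi-polynomial time. The graph may be directed or undirected, and may have cycles.

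For assignments and for $s$--$t$ cuts, a good rationale can hide the solution of a unique game. We prove that, under the Unique Games Conjecture, no polynomial-time algorithm achieves any ratio below two unless $\mathrm{P}=\mathrm{NP}$. This settles the question for these two problems, and it rules out any general-purpose improvement on the midpoint rule.

Two questions remain. We do not obtain a ratio below two for paths in \emph{polynomial} time. For spanning trees we show only that there is no approximation scheme.

Section \ref{sec:lit} reviews earlier work, and Section \ref{sec:model} states the problem. Section \ref{sec:paths} treats paths, Section \ref{sec:hard} treats assignments and cuts, and Section \ref{sec:ext} discusses extensions. The longer proofs are in the appendices.

\section{Literature review}\label{sec:lit}

The minimax regret criterion is due to Savage (1951), and Kouvelis and Yu (1997) developed it for discrete optimization. With interval costs, exact optimization is NP-hard for paths (Averbakh and Lebedev, 2004; Zieli\'nski, 2004), spanning trees (Averbakh and Lebedev, 2004; Aron and Van Hentenryck, 2004), assignments (Aissi et al., 2005), and $s$--$t$ cuts (Aissi et al., 2008). These results leave room for ratios arbitrarily close to one. Aissi et al.\ (2009), Kasperski and Zieli\'nski (2016), and Goerigk and Hartisch (2024) survey the area and the gap that remains.

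The closest positive results refine the midpoint rule or restrict the graph. Conde (2012) extends the factor of two to other uncertainty sets, and Chassein and Goerigk (2015) sharpen it instance by instance. Kasperski and Zieli\'nski (2007) give a fully polynomial approximation scheme for paths in series-parallel graphs. Our scheme is slower, but it applies to every graph.

From Eyster, Li, and Ridout (2021) we take the term ``rationale''; they too optimize over the action and the rationale together. We use none of their theorems, and their agent weighs material utility where ours pays a charge. Formula \eqref{eq:intro} is also a relative of the duality behind integer programming formulations of minimax regret (Yaman et al., 2001).

Our algorithm uses three known devices. It guesses and recurses in the manner of Chekuri and P\'al (2005), it limits boundary crossings in the manner of Arora (1998), and it bounds distances by landmarks as in Goldberg and Harrelson (2005). The new step is that a few landmarks suffice, because the error they leave is a small share of the regret itself.

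Our lower bound for assignments uses a version of the vertex cover graphs of Dinur and Safra (2005) and Khot and Regev (2008). Dudycz et al.\ (2019) observed that the planted cover in such graphs can be matched within itself, and deduced hardness for minimum maximal matching. We connect that property to regret. Our lower bound for cuts uses a new gadget with the noise test and decoding of Khot et al.\ (2007).

\section{Statement of the problem}\label{sec:model}

There is a finite set $E$ of \textbf{elements} and a nonempty family $\mathcal F\subseteq 2^E$ of \textbf{plans}. Element $e$ has a cost in $[\ell_e,h_e]$, where $0\le \ell_e\le h_e$ are rational. We call the cost \textbf{fixed} if $\ell_e=h_e$. A \textbf{scenario} is a vector $c\in\prod_e[\ell_e,h_e]$. We write $c(X)=\sum_{e\in X}c_e$ and $\opt(c)=\min_{Y\in\mathcal F}c(Y)$. The \textbf{worst-case regret} of plan $X$ is
\[
R(X)\equiv\max_c\,\{c(X)-\opt(c)\},
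\]
and $R^*\equiv\min_{X\in\mathcal F}R(X)$. An algorithm has \textbf{ratio} $\alpha$ if it always returns a plan with $R(X)\le\alpha R^*$.

For $A\subseteq E$, let $c^A$ be the scenario that equals $h$ on $A$ and $\ell$ elsewhere. The scenario $c^X$ maximizes $c(X)-c(Y)$ for every $Y$ at once, so
\begin{equation}\label{eq:worst}
R(X)=h(X)-\opt(c^X)=\max_{Y\in\mathcal F}\,\{h(X\setminus Y)-\ell(Y\setminus X)\}.
\end{equation}

We study four families of plans: simple $s$--$t$ paths, perfect matchings of a bipartite graph (\textbf{assignments}), $s$--$t$ cuts of an undirected graph, and spanning trees. In each case $\opt$ is computable in polynomial time, and hence so is $R(X)$.

\subsection{Rationales}

A \textbf{rationale} is a scenario that the planner picks in order to defend her plan.

\begin{proposition}\label{prop:rat}
For every plan $X$,
\[
R(X)=\min_c\,\big\{h(X)-\opt(c)+(c-\ell)(E\setminus X)\big\}.
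\]
The expression in braces equals the one in \eqref{eq:intro}. For a given $c$, it is minimized by any plan that is cheapest under the scenario $\ell+h-c$.
\end{proposition}

\begin{proof}
We have $c\le c^X$ on $X$, and $c-c^X=c-\ell$ elsewhere. Thus $\opt(c)\le\opt(c^X)+(c-\ell)(E\setminus X)$, with equality at $c=c^X$. The formula now follows from \eqref{eq:worst}. Next, $\|c-c^X\|_1=(h-c)(X)+(c-\ell)(E\setminus X)$, which gives \eqref{eq:intro}. Finally, the expression in braces is $(\ell+h-c)(X)$ plus terms that do not depend on $X$.
\end{proof}

\subsection{Discussion of modeling choices}

The intervals are independent, in that any combination of costs may occur. This is the standard model, and the one in which the factor of two was proved.

The planner must commit to a single plan. If she could offer a lottery, and the scenario were chosen before the lottery was drawn, her problem would be convex. Our lower bounds do not apply to that variant.

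\section{Short rationales for paths}\label{sec:paths}

Let the plans be the simple $s$--$t$ paths of a graph with $n$ nodes, and let $N$ be the length of the input.

\begin{theorem}\label{thm:path}
There is a deterministic algorithm that, given a directed or undirected graph with interval costs and a rational $\eps\in(0,1]$, returns a path $X$ with $R(X)\le(1+6\eps)R^*$ in time $(N/\eps)^{O(\eps^{-1}\log^2 n)}$.
\end{theorem}

Appendix \ref{app:path} contains the proof. It follows that no constant ratio above one is NP-hard to attain for paths, unless every problem in NP can be solved in quasi-polynomial time.

To see why the theorem might hold, take an optimal path and its least favorable scenario. Each edge of the path costs $h_e$, and raises the distance from $s$ by at most $h_e$. The shortfalls add up to exactly $R^*$. So we can mark about $1/\delta$ nodes on the path, such that the shortfall between any node and the next mark is at most $\delta R^*$. The distances to the marks then reveal the distance to every node of the path, up to $\delta R^*$. Off the path, all costs are known to be low. Thus a few numbers summarize everything that one part of the path does to the benchmark faced by the rest.

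\subsection{Claims}

We describe the algorithm for directed graphs. Let $\dist_c(y,z)$ be the distance from $y$ to $z$ under $c$.

\begin{definition}
A \textbf{claim} is a pair $(y,\lambda)$ of a node and a number. It is \textbf{true} under rationale $c$ if $\dist_c(s,y)\ge\lambda$.
\end{definition}

A set $\Gamma$ of claims is a partial description of a rationale. By the triangle inequality, it places a \textbf{floor} under the distance to each node $z$,
\[
f_\Gamma(z)\equiv\max_{(y,\lambda)\in\Gamma}\{\lambda-\dist_h(z,y)\},
\]
which is $-\infty$ if $\Gamma$ is empty. Suppose we also know a set $A$ of edges on which the rationale is high. Given a walk $s=z_0,\dots,z_m$ with edges $e_1,\dots,e_m$, define
\begin{equation}\label{eq:reading}
r_0=0,\qquad r_j=\max\{f_\Gamma(z_j),\ r_{j-1}+c^A_{e_j}\}.
\end{equation}
Let $B_{\Gamma,A}(z)$ be the least value of $r_m$ over walks from $s$ to $z$. The update in \eqref{eq:reading} is non-decreasing in $r_{j-1}$ and never falls below it, so Dijkstra's algorithm computes $B_{\Gamma,A}$.

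\begin{definition}
The pair $(\Gamma,A)$ \textbf{supports} the claim $(y,\lambda)$ if $B_{\Gamma,A}(y)\ge\lambda$.
\end{definition}

\subsection{Choosing the path and the rationale together}

Let $D$ be the worst-case regret of the midpoint path, so that $R^*\le D\le 2R^*$ by Kasperski and Zieli\'nski (2006). If $D=0$ we return that path. Otherwise we set
\[
\kappa=\lceil1/\eps\rceil,\qquad L=\lceil\log_2n\rceil,\qquad\delta=\eps/L,\qquad\eta=\eps D/n.
\]
A \textbf{grid claim} has the form $(y,\dist_h(s,y)-j\eta)$, for a node $y$ reachable from $s$ and an integer $0\le j\le\lceil6n/\eps\rceil$.

The procedure $\Solve(d,\Pi,A,\Gamma,\Gamma')$ receives a depth $d$, a list $\Pi$ of ordered pairs of nodes, a set $A$ of edges already used, assumed claims $\Gamma$, and claims $\Gamma'$ that it must establish. It seeks one walk for each pair in $\Pi$. The \textbf{length} of a list of walks is its total cost under $h$, counting repetitions. The procedure forms the following candidates.

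\begin{enumerate}
\item \emph{Finish.} If $(\Gamma,A)$ supports every claim in $\Gamma'$, join each pair by a shortest path under $h$, provided that such paths exist.

\item \emph{Split.} If $d\ge1$, try every way of making the following choices.
\begin{enumerate}
\item For each pair $(y,z)$ in $\Pi$, choose a possibly empty sequence of edges $(y_1,z_1),\dots,(y_m,z_m)$, with at most $2\kappa$ edges over all pairs. Replace the pair by $(y,y_1),(z_1,y_2),\dots,(z_m,z)$. Let $A'$ be $A$ together with the chosen edges.
\item Divide the resulting pairs into lists $\Pi_1$ and $\Pi_2$, of at most $2\kappa$ pairs each.
\item Choose a set $\Delta$ of at most $2\kappa+1/\delta$ grid claims.
\end{enumerate}
Call $\Solve(d-1,\Pi_1,A',\Gamma,\Delta)$ and $\Solve(d-1,\Pi_2,A',\Gamma\cup\Delta,\Gamma')$. If both succeed, join their walks along the chosen edges.
\end{enumerate}
It returns a candidate of least length, and fails if there is none.

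The algorithm calls $\Solve(L,((s,t)),\emptyset,\emptyset,\{(t,\lambda)\})$ for each grid claim $(t,\lambda)$. It deletes cycles from each walk obtained, and returns the resulting path with the least worst-case regret.

In a split, the first call must establish $\Delta$ and the second may assume it. The second call never learns which walks the first one chose. This is what allows the two to be optimized separately.

\section{Hidden rationales for assignments and cuts}\label{sec:hard}

For assignments and cuts, the midpoint rule cannot be improved. The next two results assume the Unique Games Conjecture of Khot (2002), which we state in Appendix \ref{app:hard}.\footnote{A recent preprint announces a proof of the conjecture (OpenAI, 2026). Granting that proof, both theorems hold without the assumption.}

\begin{theorem}\label{thm:assign}
Assume the Unique Games Conjecture. For every $\alpha<2$, it is NP-hard to attain ratio $\alpha$ for assignments. This holds even if every edge has either the fixed cost $1$ or the interval $[0,2]$.
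\end{theorem}

\begin{theorem}\label{thm:cut}
Assume the Unique Games Conjecture. For every $\alpha<2$, it is NP-hard to attain ratio $\alpha$ for $s$--$t$ cuts.
\end{theorem}

Appendix \ref{app:hard} contains both proofs. By Proposition \ref{prop:rat}, it is then equally hard to find a rationale that certifies a ratio below two for some plan.

Here is the idea for assignments. Each worker may keep her own job, at an uncertain cost, or take a neighbor's job, at a fixed cost. Regret against a rival plan is the number of workers who move in exactly one of the two plans. So the rival would like to move precisely those workers whom the planner leaves in place. If no two of them are neighbors, the rival can move one only by also moving a worker whom the planner has moved, and this halves the regret. But a large set of non-neighbors is hard to find.

For cuts, the rival would like to put every node on the side opposite to the planner's. We charge the rival for decreasing along the edges of a hypercube. A planner who cuts along a single coordinate makes this charge bind on a perfect matching of the hypercube. A planner with no influential coordinate does not.

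\section{Extensions}\label{sec:ext}

Theorem \ref{thm:assign} carries over to families that contain assignments as a special case, such as integral flows and common bases of two matroids. It also holds on complete bipartite graphs, since missing edges can be given a prohibitive fixed cost.

Could spanning trees admit a scheme like the one for paths? A short reduction, in the spirit of the known NP-hardness proofs, indicates that they do not.

\begin{proposition}\label{prop:tree}
For some $\alpha>1$, it is NP-hard to attain ratio $\alpha$ for spanning trees of multigraphs, even if every interval is $[0,1]$.
\end{proposition}

\begin{proof}
Take a cubic graph $G$ with $n$ vertices and independence number $a\ge n/4$. Keep its vertices and add a root. Replace each edge of $G$ by two new nodes. Join each new node once to each end of that edge, and twice to the root. The result has $4n+1$ nodes.

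By \eqref{eq:worst}, a spanning tree $X$ has regret $4n+1$ minus the number of components of $E\setminus X$. Every new node lies in the root's component, since $X$ omits one of its two parallel edges. Hence $R(X)=4n-|I|$, where $I$ is the set of vertices of $G$ whose edges all belong to $X$. The set $I$ is independent, as otherwise $X$ contains a $4$-cycle. Conversely, the edges at any independent set form a forest, which extends to a spanning tree. So $R^*=4n-a$, and ratio $1+\eps$ yields an independent set of size at least $a-4\eps n\ge(1-16\eps)a$. For small enough $\eps$, finding one is NP-hard (Alimonti and Kann, 2000).
\end{proof}

We do not know the best ratio for trees. For paths, the obstacle to polynomial time is that a call to \Solve\ inherits claims from each of its $\log n$ ancestors, and a rival path can exploit an error at any of these scales.

\section{Conclusion}

The midpoint rule ignores the width of every interval. For assignments and cuts, no efficient rule has a better guarantee, if the Unique Games Conjecture holds and $\mathrm{P}\ne\mathrm{NP}$. For paths, one can come arbitrarily close to the optimum in quasi-polynomial time, by working out the plan and its defense together. Ann should take the tunnel.

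\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aissi, H., C. Bazgan, and D. Vanderpooten (2005): ``Complexity of the min--max and min--max regret assignment problems,'' \emph{Operations Research Letters}, 33.
\item Aissi, H., C. Bazgan, and D. Vanderpooten (2008): ``Complexity of the min--max (regret) versions of min cut problems,'' \emph{Discrete Optimization}, 5.
\item Aissi, H., C. Bazgan, and D. Vanderpooten (2009): ``Min--max and min--max regret versions of combinatorial optimization problems: A survey,'' \emph{European Journal of Operational Research}, 197.
\item Alimonti, P. and V. Kann (2000): ``Some APX-completeness results for cubic graphs,'' \emph{Theoretical Computer Science}, 237.
\item Aron, I. and P. Van Hentenryck (2004): ``On the complexity of the robust spanning tree problem with interval data,'' \emph{Operations Research Letters}, 32.
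\item Arora, S. (1998): ``Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems,'' \emph{Journal of the ACM}, 45.
\item Averbakh, I. and V. Lebedev (2004): ``Interval data minmax regret network optimization problems,'' \emph{Discrete Applied Mathematics}, 138.
\item Chassein, A. and M. Goerigk (2015): ``A new bound for the midpoint solution in minmax regret optimization with an application to the robust shortest path problem,'' \emph{European Journal of Operational Research}, 244.
\item Chekuri, C. and M. P\'al (2005): ``A recursive greedy algorithm for walks in directed graphs,'' \emph{FOCS}.
\item Conde, E. (2012): ``On a constant factor approximation for minmax regret problems using a symmetry point scenario,'' \emph{European Journal of Operational Research}, 219.
\item Dinur, I., E. Mossel, and O. Regev (2009): ``Conditional hardness for approximate coloring,'' \emph{SIAM Journal on Computing}, 39.
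\item Dinur, I. and S. Safra (2005): ``On the hardness of approximating minimum vertex cover,'' \emph{Annals of Mathematics}, 162.
\item Dudycz, S., M. Lewandowski, and J. Marcinkowski (2019): ``Tight approximation ratio for minimum maximal matching,'' \emph{IPCO}.
\item Eyster, E., S. Li, and S. Ridout (2021): ``A theory of ex post rationalization,'' arXiv:2107.07491.
\item Goerigk, M. and M. Hartisch (2024): \emph{An Introduction to Robust Combinatorial Optimization}, Springer.
\item Goldberg, A. and C. Harrelson (2005): ``Computing the shortest path: A* search meets graph theory,'' \emph{SODA}.
\item Kasperski, A. and P. Zieli\'nski (2006): ``An approximation algorithm for interval data minmax regret combinatorial optimization problems,'' \emph{Information Processing Letters}, 97.
\item Kasperski, A. and P. Zieli\'nski (2007): ``On the existence of an FPTAS for minmax regret combinatorial optimization problems with interval data,'' \emph{Operations Research Letters}, 35.
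\item Kasperski, A. and P. Zieli\'nski (2016): ``Robust discrete optimization under discrete and interval uncertainty: A survey,'' in \emph{Robustness Analysis in Decision Aiding, Optimization, and Analytics}, Springer.
\item Khot, S. (2002): ``On the power of unique 2-prover 1-round games,'' \emph{STOC}.
\item Khot, S., G. Kindler, E. Mossel, and R. O'Donnell (2007): ``Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?'' \emph{SIAM Journal on Computing}, 37.
\item Khot, S. and O. Regev (2008): ``Vertex cover might be hard to approximate to within $2-\eps$,'' \emph{Journal of Computer and System Sciences}, 74.
\item Kouvelis, P. and G. Yu (1997): \emph{Robust Discrete Optimization and Its Applications}, Kluwer.
\item O'Donnell, R. (2014): \emph{Analysis of Boolean Functions}, Cambridge University Press.
\item OpenAI (2026): ``The Unique Games Theorem,'' preprint, github.com/openai/math.
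\item Savage, L. J. (1951): ``The theory of statistical decision,'' \emph{Journal of the American Statistical Association}, 46.
\item Yaman, H., O. Kara\c{s}an, and M. P{\i}nar (2001): ``The robust spanning tree problem with interval data,'' \emph{Operations Research Letters}, 29.
\item Zieli\'nski, P. (2004): ``The computational complexity of the relative robust shortest path problem with interval data,'' \emph{European Journal of Operational Research}, 158.
\end{list}}

\appendix

\section{Proof of Theorem \ref{thm:path}}\label{app:path}

It suffices to treat directed graphs. Given an undirected edge $\{y,z\}$, add nodes $p$ and $q$, an edge $(p,q)$ with the original interval, and edges $(y,p),(z,p),(q,y),(q,z)$ of fixed cost $0$. Simple $s$--$t$ paths in the two graphs correspond one to one, and have the same cost in every scenario. The new graph has $O(n^2)$ nodes if the original is simple. Parallel edges can be sharing a pair $p,q$, so the same bound holds in general.

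We first show that whatever \Solve\ returns is justified. We then show that one branch of its search follows an optimal path.

\subsection{Established claims are true}

\begin{lemma}\label{lem:sound}
Suppose $\Solve(d,\Pi,A,\Gamma,\Gamma')$ returns walks whose edges form the set $W$. Let $c$ be a scenario that equals $h$ on $A\cup W$. If all claims in $\Gamma$ are true under $c$, then so are all claims in $\Gamma'$.
\end{lemma}

\begin{proof}
Suppose the candidate comes from a finish. Since $c\le h$, the triangle inequality gives $f_\Gamma(z)\le\dist_c(s,z)$ for all $z$. Also $c^A\le c$. So along a shortest path under $c$, induction on \eqref{eq:reading} gives $r_j\le\dist_c(s,z_j)$. Hence $B_{\Gamma,A}\le\dist_c(s,\cdot)$, and supported claims are true.

Suppose it comes from a split. Then $A'\subseteq A\cup W$. By induction on $d$, the first call shows that the claims in $\Delta$ are true, and the second then shows that those in $\Gamma'$ are true.
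\end{proof}

\begin{lemma}\label{lem:walk}
Suppose the top-level call with claim $(t,\lambda)$ returns a walk of length $H$, and let $X$ be obtained from it by deleting cycles. Then $R(X)\le H-\lambda$.
\end{lemma}

\begin{proof}
Let $W\supseteq X$ be the edge set of the walk. Lemma \ref{lem:sound} gives $\opt(c^W)\ge\lambda$. Proposition \ref{prop:rat}, with the rationale $c^W$, gives
\[
R(X)\le h(X)-\lambda+(h-\ell)(W\setminus X)\le h(W)-\lambda\le H-\lambda.\qedhere
\]
\end{proof}

\subsection{A potential with few crossings}

Fix an optimal path $X^*$ and write $c^*=c^{X^*}$. Distances under $c^*$ may rise and fall many times along $X^*$. We remove the ranges in which this happens too often.

Given a function $\varphi$ on the nodes, list its distinct values on $X^*$ as $\theta_0<\dots<\theta_r$. A node of $X^*$ has \textbf{level} $i$ if its value is $\theta_i$. For $1\le i\le r$, let $C_i$ be the set of edges of $X^*$ that have one end below level $i$ and the other at level $i$ or above. Such an edge is \textbf{upward} if it starts at its lower end, and \textbf{downward} otherwise. Set $C_0=C_{r+1}=\emptyset$.

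\begin{lemma}\label{lem:potential}
There is a function $\varphi$ on the nodes such that:
\begin{enumerate}
\item $0=\varphi(s)\le\varphi(z)\le\varphi(t)$ for all $z$, and $\varphi(z)-\varphi(y)\le c^*_e$ for every edge $e=(y,z)$;
\item $S\equiv h(X^*)-\varphi(t)\le(1+\eps)R^*$;
\item each $C_i$ has at most $\kappa$ upward edges and at most $\kappa-1$ downward edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(z)=\min\{\dist_{c^*}(s,z),\dist_{c^*}(s,t)\}$. It satisfies the first property. For an edge $e=(y,z)$ of $X^*$, the quantity $h_e-g(z)+g(y)$ is at least $\max\{0,g(y)-g(z)\}$. By \eqref{eq:worst}, these quantities sum to $R^*$. So the total descent of $g$ along $X^*$ is at most $R^*$.

Call an interval between consecutive values of $g$ on $X^*$ \emph{bad} if $X^*$ crosses it downward at least $\kappa$ times. The bad intervals have total length at most $R^*/\kappa\le\eps R^*$. Let $\varphi(z)$ be the length of the part of $[0,g(z)]$ that lies outside them.

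Then $\varphi$ is a non-decreasing $1$-Lipschitz function of $g$. Since $c^*\ge0$, the first property persists. The second holds because $\varphi(t)\ge g(t)-\eps R^*$. Each $C_i$ for $\varphi$ is the set of edges of $X^*$ crossing some interval that is not bad, so it has at most $\kappa-1$ downward edges. It has exactly one more upward edge, since $X^*$ starts at the lowest level and ends at the highest.
\end{proof}

Fix this $\varphi$. The \textbf{slack} of an edge $e=(y,z)$ of $X^*$ is $h_e-\varphi(z)+\varphi(y)$. Slacks are non-negative and sum to $S\le2R^*$. For each node $y$ of $X^*$, it follows that
\begin{equation}\label{eq:range}
\dist_h(s,y)-S\le\varphi(y)\le\dist_h(s,y).
\end{equation}

Say that $\Gamma$ \textbf{covers} the levels below $i$ with error $\xi\ge0$ if $f_\Gamma(z)\ge\varphi(z)-\xi$ for every node $z$ of $X^*$ below level $i$.

\begin{lemma}\label{lem:step}
Suppose $\Gamma$ covers the levels below $i$ with error $\xi$, and $C_i\subseteq A$. Then $B_{\Gamma,A}(y)\ge\varphi(y)-\xi$ for every node $y$ of $X^*$ at level $i$ or below.
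\end{lemma}

\begin{proof}
Let $\Phi=\min\{\varphi,\theta_i\}$. We show that $r_j\ge\Phi(z_j)-\xi$ along every walk from $s$. This holds for $j=0$. For the inductive step, let $e=(z_{j-1},z_j)$.

If $e\notin X^*$ or $e\in A$, then $c^A_e\ge c^*_e\ge\Phi(z_j)-\Phi(z_{j-1})$, and the bound carries over. Otherwise $e\in X^*\setminus C_i$. If both its ends are below level $i$, then $r_j\ge f_\Gamma(z_j)\ge\Phi(z_j)-\xi$. If neither is, then $\Phi(z_j)=\Phi(z_{j-1})$ and $r_j\ge r_{j-1}$.
\end{proof}

\subsection{The search follows the optimal path}

Arrange the levels $0,\dots,r$ as the leaves of a balanced binary tree. As $r+1\le n$, the tree has height at most $L$ and fewer than $n$ internal vertices. Each vertex is a \textbf{range} $I=[i,j]$ of levels.

The \textbf{pieces} of $I$ are the maximal subpaths of $X^*$ whose nodes all have levels in $I$. A piece may be a single node. Each piece either starts at $s$, or is entered by an upward edge of $C_i$ or a downward edge of $C_{j+1}$. So $I$ has at most $2\kappa$ pieces. Let $\Pi_I$ list their pairs of endpoints, let $H_I$ be their total length, and let $S_I$ be their total slack.

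Define $\err(I)=0$ for a leaf. If $I$ has lower child $I_1$ and upper child $I_2$, define
\[
\err(I)=\err(I_1)+\err(I_2)+\delta S_I+\eta.
\]
Ranges at the same depth have disjoint pieces. Hence the error $\bar\xi$ at the root satisfies
\begin{equation}\label{eq:err}
\bar\xi\le\delta LS+n\eta=\eps S+\eps D\le4\eps R^*.
\end{equation}
By \eqref{eq:range} and \eqref{eq:err}, for every node $y$ of $X^*$ and every $\xi\in[0,\bar\xi]$, the number $\varphi(y)-\xi$ lies in $[\dist_h(s,y)-6D,\dist_h(s,y)]$. So there is a grid claim $(y,\lambda)$ with
\begin{equation}\label{eq:grid}
\varphi(y)-\xi-\eta\le\lambda\le\varphi(y)-\xi.
\end{equation}

\begin{lemma}\label{lem:complete}
Let $I=[i,j]$ be a range of height at most $d$, and let $\xi\ge0$ satisfy $\xi+\err(I)\le\bar\xi$. Suppose that:
\begin{enumerate}
\item $C_i\cup C_{j+1}\subseteq A$;
\item $\Gamma$ covers the levels below $i$ with error $\xi$;
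\item for each $(y,\lambda)\in\Gamma'$, the node $y$ lies on $X^*$ at level $j$ or below, and $\lambda\le\varphi(y)-\xi-\err(I)$.
\end{enumerate}
Then $\Solve(d,\Pi_I,A,\Gamma,\Gamma')$ succeeds, and returns walks of length at most $H_I$.
\end{lemma}

\begin{proof}
We induct on the height. If $I$ is a leaf, Lemma \ref{lem:step} shows that $(\Gamma,A)$ supports every claim in $\Gamma'$. So the finish is a candidate, and shortest paths are no longer than the pieces.

Otherwise, let the children be $I_1=[i,k-1]$ and $I_2=[k,j]$. We exhibit a suitable split.

\emph{The edges.} Choose the edges of $C_k$ that lie within the pieces of $I$, in the order in which they occur. There are fewer than $2\kappa$ of them. Removing them leaves exactly the pieces of $I_1$ and of $I_2$, so we may take $\Pi_1=\Pi_{I_1}$ and $\Pi_2=\Pi_{I_2}$. Any other edge of $C_k$ has an end below level $i$ or above level $j$, and so belongs to $C_i\cup C_{j+1}$. Thus $C_i\cup C_k\cup C_{j+1}\subseteq A'$.

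\emph{The claims.} Mark the last node of each piece of $I_1$. Then scan the piece backward, marking a node whenever the slack from it to the most recent mark exceeds $\delta S_I$. Each such additional mark accounts for a separate stretch with slack above $\delta S_I$. So there are at most $2\kappa+1/\delta$ marks in all. Let $\xi_1=\xi+\err(I_1)$. For each marked node $y$, put into $\Delta$ a grid claim $(y,\lambda_y)$ that satisfies \eqref{eq:grid} with $\xi_1$ in place of $\xi$.

\emph{The first call.} The three hypotheses hold for $I_1$, $A'$, $\Gamma$, and $\Delta$, with error $\xi$. So this call returns walks of length at most $H_{I_1}$.

\emph{The second call.} Let $z$ be a node of a piece of $I_1$, and let $y$ be the first marked node at or after $z$. The subpath from $z$ to $y$ has slack at most $\delta S_I$, so $\dist_h(z,y)\le\varphi(y)-\varphi(z)+\delta S_I$. Therefore
\[
f_\Delta(z)\ge\lambda_y-\dist_h(z,y)\ge\varphi(z)-\xi_2,\qquad\text{where }\xi_2\equiv\xi_1+\delta S_I+\eta.
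\]
Hence $\Gamma\cup\Delta$ covers the levels below $k$ with error $\xi_2$. Moreover, $\xi_2+\err(I_2)=\xi+\err(I)$. So the hypotheses hold for $I_2$, $A'$, $\Gamma\cup\Delta$, and $\Gamma'$, with error $\xi_2$. This call returns walks of length at most $H_{I_2}$.

Together with the chosen edges, the candidate has length at most $H_I$.
\end{proof}

Apply Lemma \ref{lem:complete} at the root, with $\xi=0$ and a grid claim $(t,\lambda)$ such that $\varphi(t)-\bar\xi-\eta\le\lambda\le\varphi(t)-\bar\xi$. It yields a walk of length at most $h(X^*)$. Since $n\ge2$, we have $\eta\le\eps R^*$. By Lemma \ref{lem:walk}, Lemma \ref{lem:potential}, and \eqref{eq:err}, the resulting path satisfies
\[
R(X)\le h(X^*)-\varphi(t)+\bar\xi+\eta\le(1+\eps)R^*+4\eps R^*+\eps R^*=(1+6\eps)R^*.
\]

It remains to bound the running time. There are $O(n^2/\eps)$ grid claims. A split is specified by $O(\kappa)$ edges, their allocation among $O(\kappa)$ pairs, the division of the pairs, and $O(L/\eps)$ grid claims. So each call makes $(N/\eps)^{O(L/\eps)}$ further calls, and the recursion has depth $L$. All other work is polynomial. \qed

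\section{Proofs of the lower bounds}\label{app:hard}

\subsection{Tools}

A \textbf{unique game} consists of a bipartite multigraph on $U\cup V$, in which all vertices of $V$ have the same degree, and a permutation $\pi_{uv}$ of $[k]=\{1,\dots,k\}$ for each edge $uv$. A labeling $\Lambda:U\cup V\to[k]$ satisfies $uv$ if $\pi_{uv}(\Lambda(v))=\Lambda(u)$. Khot and Regev (2008, Section 3) show that the Unique Games Conjecture implies the following statement, which is the form we use. For all $\zeta,\gamma>0$, there is a $k$ for which it is NP-hard to distinguish two cases:
\begin{itemize}
\item \emph{Yes:} for some $V'\subseteq V$ with $|V'|\ge(1-\zeta)|V|$, some labeling satisfies every edge that meets $V'$.
\item \emph{No:} no labeling satisfies more than a fraction $\gamma$ of the edges.
\end{itemize}
A random $u$ is the end in $U$ of a uniformly random edge. A random neighbor $v$ of $u$ is reached along a uniformly random edge at $u$. Thus $v$ is uniform on $V$.

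Let $\Sigma$ be a finite set with the uniform measure. For $x\in\Sigma^k$, define $x^{uv}$ by $(x^{uv})_j=x_{\pi_{uv}(j)}$. Given functions $f_v:\Sigma^k\to[0,1]$ for $v\in V$, let
\[
f_{uv}(x)=f_v(x^{uv}),\qquad F_u=\mathbb E_v[f_{uv}],
\]
where $v$ is a random neighbor of $u$.

For $F:\Sigma^k\to[0,1]$ with Efron--Stein decomposition $F=\sum_{J\subseteq[k]}F_J$, let $\Inf^d_i(F)=\sum_{J\ni i,\,|J|\le d}\|F_J\|_2^2$. This is convex in $F$ and at most $1$, and its sum over $i$ is at most $d$. Call $F$ \textbf{$(d,\tau)$-influenced} if $\Inf_i^d(F)\ge\tau$ for some $i$. The next lemma is standard (Khot et al., 2007).

\begin{lemma}\label{lem:decode}
If $F_u$ is $(d,\tau)$-influenced with probability at least $\beta$, then some labeling satisfies at least a fraction $\beta\tau^2/(4d)$ of the edges.
\end{lemma}

\begin{proof}
Label each such $u$ with a coordinate $i$ that has $\Inf_i^d(F_u)\ge\tau$. By convexity, at least a fraction $\tau/2$ of the edges $uv$ at $u$ have $\Inf^d_{\pi_{uv}^{-1}(i)}(f_v)=\Inf_i^d(f_{uv})\ge\tau/2$. Each $f_v$ has at most $2d/\tau$ coordinates with influence at least $\tau/2$. Label $v$ with a random one of them, if there are any, and take expectations.
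\end{proof}

We also use two published results.

\begin{lemma}[Dinur et al., 2009, special case of Theorem 3.1]\label{lem:dmr}
Let $T$ be a symmetric, irreducible, aperiodic Markov operator on $\Sigma$, and let $\mu>0$. There exist $d$ and $\tau>0$ such that, for all $k$, every $F:\Sigma^k\to[0,1]$ with $\mathbb E[F]\ge\mu$ and $\langle F,T^{\otimes k}F\rangle=0$ is $(d,\tau)$-influenced.
\end{lemma}

\begin{lemma}[Bonami's inequality; see O'Donnell, 2014, Chapter 9]\label{lem:bonami}
If $P:\{0,1\}^k\to\mathbb R$ has degree at most $d$, then $\|P\|_4^4\le9^d\|P\|_2^4$.
\end{lemma}

Since $R(X)$ is computable in polynomial time, it suffices in each theorem to produce a gap in $R^*$ that is arbitrarily close to a factor of two.

\subsection{Proof of Theorem \ref{thm:assign}}

Let $G$ be a simple graph on $n$ vertices. Make one worker and one job for each vertex. Worker $z$ may take job $z$, at a cost in $[0,2]$, or the job of any neighbor, at the fixed cost $1$. An assignment is then a permutation that sends each vertex to itself or to a neighbor. Let $M(X)$ be the set of vertices that $X$ moves.

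A worker contributes $1$ to $h(X\setminus Y)-\ell(Y\setminus X)$ if exactly one of $X$ and $Y$ moves her, and $0$ otherwise. So by \eqref{eq:worst},
\[
R(X)=\max_Y|M(X)\,\triangle\,M(Y)|.
\]

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item If the vertices outside $M(X)$ form an independent set, then $R(X)\le|M(X)|$.
\item If every independent set of $G$ has at most $a$ vertices, then $R^*\ge n-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, any $Y$ maps $M(Y)\setminus M(X)$ injectively into $M(Y)\cap M(X)$. Hence
\[
|M(X)\triangle M(Y)|=|M(X)|-|M(Y)\cap M(X)|+|M(Y)\setminus M(X)|\le|M(X)|.
\]
For the second, given $X$, take a maximal matching among the vertices outside $M(X)$. The unmatched ones are independent. Let $Y$ swap the matched pairs and fix everything else. Then $|M(X)\triangle M(Y)|\ge n-a$.
\end{proof}

Fix an odd $q\ge3$. Let $\Sigma=\mathbb Z_q$ and $Q=\{1,\dots,(q-1)/2\}$, so that $Q$ and $-Q$ are disjoint. Call $x,x'\in\Sigma^k$ \emph{compatible} if no coordinate $i$ has both $x_i\in Q$ and $x_i'\in Q$.

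Given a unique game with $\zeta=1/q$, let $G$ have vertex set $V\times\Sigma^k\times\mathbb Z_q$. Join the vertices $(v,x^{uv},b)$ and $(v',(x')^{uv'},b')$ whenever they are distinct, $uv$ and $uv'$ are edges of the game (possibly the same edge), and $x$ and $x'$ are compatible.

\emph{The Yes case.} Let $I$ consist of the vertices $(v,y,b)$ with $v\in V'$ and $y_{\Lambda(v)}\in Q$. For $v\in V'$ we have $(x^{uv})_{\Lambda(v)}=x_{\Lambda(u)}$, so compatibility implies that $I$ is independent. Also $|I|\ge\frac12(1-1/q)^2n\ge(\frac12-\frac1q)n$.

Let $X$ fix $I$ and send every other vertex $(v,y,b)$ to $(v,\tilde y,b+1)$. Here $\tilde y=-y$ if $v\notin V'$. If $v\in V'$, then $\tilde y$ negates every coordinate of $y$ except $y_{\Lambda(v)}$, which is not in $Q$. In both cases $y$ and $\tilde y$ are compatible, so the two vertices are adjacent. This map permutes the complement of $I$ and has no fixed point there. By Lemma \ref{lem:graph}, $R^*\le(\frac12+\frac1q)n$.

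\emph{The No case.} Define $T$ on $\Sigma$ as follows. It moves between any element of $Q$ and any element outside $Q$ with probability $2/(q+1)$, and it holds each element outside $Q$ with probability $2/(q+1)$. This operator is stochastic, symmetric, irreducible, and aperiodic, and $T^{\otimes k}$ moves only between compatible points. Take $d$ and $\tau$ from Lemma \ref{lem:dmr} with $\mu=1/(2q)$, and choose $\gamma<\tau^2/(8qd)$.

Suppose that $I$ is independent and $|I|\ge2n/q$. Let $f_v(y)=1$ if $I$ contains at least two of the vertices $(v,y,b)$, and $f_v(y)=0$ otherwise. The average of $f_v(y)$ is at least $1/q$. So $\mathbb E[F_u]\ge1/(2q)$ with probability at least $1/(2q)$.

If $x$ and $x'$ are compatible, then $f_{uv}(x)f_{uv'}(x')=0$, as otherwise $I$ contains two distinct adjacent vertices. Hence $\langle F_u,T^{\otimes k}F_u\rangle=0$ for every $u$. By Lemmas \ref{lem:dmr} and \ref{lem:decode}, some labeling satisfies a fraction $\tau^2/(8qd)>\gamma$ of the edges, a contradiction. Lemma \ref{lem:graph} now gives $R^*\ge(1-\frac2q)n$.

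The ratio of the two bounds tends to $2$ as $q$ grows. \qed

\subsection{Proof of Theorem \ref{thm:cut}}

Fix a rational $\eps\in(0,1/3)$. Set $K=20/\eps$, $\rho=1-\eps/K$, and $\zeta=\eps/K$. Given a unique game, let $\Omega=V\times\{0,1\}^k$ and $\omega=1/|\Omega|$. The graph has nodes $s$ and $t$, and nodes $z$ and $z^+$ for each $z\in\Omega$. We identify a cut with a function $f$ from the nodes to $\{0,1\}$ that has $f(s)=1$ and $f(t)=0$. There are three kinds of edges.\footnote{Parallel edges can be merged by adding their intervals.}

\begin{enumerate}
\item Each $z\in\Omega$ is joined to $s$ with interval $[0,2\omega]$, and to $t$ with fixed cost $\omega$.

\item Call $(z,z^+)$ an \emph{arc}. Call $(z^+,z')$ an arc if $z'$ is obtained from $z=(v,y)$ by changing one coordinate of $y$ from $0$ to $1$. For each arc $(a,b)$, add the edges $ab$, $at$, and $bs$, each with fixed cost $\omega/2$. A cut $f$ pays $3\omega/2$ for these three edges if it \emph{violates} the arc, meaning that $f(a)=1$ and $f(b)=0$. Otherwise it pays $\omega/2$.

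\item Draw a random $u$ and two independent random neighbors $v$ and $v'$. Draw $x$ uniformly from $\{0,1\}^k$. Obtain $x'$ by keeping each coordinate of $x$ with probability $\rho$ and resampling it otherwise. Call $z=(v,x^{uv})$ and $z'=(v',(x')^{uv'})$ the \emph{test pair}. Join any two distinct points of $\Omega$ with interval $[0,KP]$, where $P$ is the probability that they form the test pair, in either order.
\end{enumerate}

Let $m(f)$ be $\omega$ times the number of arcs that $f$ violates. By \eqref{eq:worst}, $R(f)$ is the maximum over cuts $g$ of
\begin{equation}\label{eq:cut}
\omega\,|\{z\in\Omega:f(z)\ne g(z)\}|+m(f)-m(g)+K\Pr[f(z)\ne f(z'),\ g(z)=g(z')],
\end{equation}
where the probability is over the test pair. Let $p(f)=\Pr[f(z)\neq f(z')]$.

\emph{The Yes case.} For $z=(v,y)$, let $f(z)=f(z^+)=y_{\Lambda(v)}$. Then $m(f)=0$ and $p(f)\le2\zeta+(1-\rho)=3\eps/K$.

Partition $\Omega$ into pairs $z=(v,y)$ and $z'=(v,y')$, where $y_{\Lambda(v)}=0$ and $y'$ changes this coordinate to $1$. If $g$ differs from $f$ at both points, then $g(z)=1$ and $g(z')=0$, so $g$ violates $(z,z^+)$ or $(z^+,z')$. Different pairs use different arcs. Hence each pair contributes at most $\omega$ to the first three terms of \eqref{eq:cut}, and $R^*\le\frac12+3\eps$.

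\emph{The No case.} Take any cut $f$. The cut $g$ that is $0$ everywhere except at $s$ shows that $R(f)\ge Kp(f)$. So either $R(f)\ge1$, or $p(f)<1/K$. Assume the latter.

Let $f_v(y)=f(v,y)$, and let $G_u(x)=\mathbb E[F_u(x')\mid x]$. By Jensen's inequality,
\begin{equation}\label{eq:close}
\mathbb E_{uv}\|f_{uv}-G_u\|_2^2\le\mathbb E\big[(f_{uv}(x)-f_{uv'}(x'))^2\big]=p(f)<\eps/20.
\end{equation}
Let $D_iG_u(x)$ be $G_u(x)$ minus the value of $G_u$ at $x$ with coordinate $i$ flipped. Define
\[
\beta_u=\Pr_x\big[\max_i|D_iG_u(x)|\ge\tfrac14\big].
\]

\begin{lemma}\label{lem:beta}
There exist $d$ and $\tau>0$, depending only on $\eps$, such that $\beta_u\le\eps$ whenever $F_u$ is not $(d,\tau)$-influenced.
\end{lemma}

\begin{proof}
In the Fourier basis, $D_iG_u=2\sum_{J\ni i}\rho^{|J|}\widehat F_u(J)\chi_J$. Write this as $P_i+P_i'$, where $P_i$ collects the terms with $|J|\le d$. By Parseval's identity, $\sum_i\|P'_i\|_2^2\le4\max_{j>d}j\rho^{2j}$. By Lemma \ref{lem:bonami},
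\[
\sum_i\|P_i\|_4^4\le16\cdot9^d\sum_i\Inf_i^d(F_u)^2\le16\cdot9^d\,d\tau.
\]
If $|D_iG_u(x)|\ge1/4$, then $|P_i(x)|\ge1/8$ or $|P'_i(x)|\ge1/8$. So Markov's inequality gives
\[
\beta_u\le8^2\cdot4\max_{j>d}j\rho^{2j}+8^4\cdot16\cdot9^d\,d\tau.
\]
Choose $d$ large, and then $\tau$ small.
\end{proof}

Choose $\gamma<\eps\tau^2/(4d)$. By Lemma \ref{lem:decode}, $F_u$ is $(d,\tau)$-influenced with probability less than $\eps$, so $\mathbb E[\beta_u]\le2\eps$. For each $v\in V$, pick the edge $uv$ that minimizes
\[
\Delta_v\equiv20\|f_{uv}-G_u\|_2^2+\beta_u.
\]
By \eqref{eq:close}, the average of $\Delta_v$ over $V$ is at most $3\eps$.

We now build a rival cut $g$, separately for each $v$, using the edge just picked. Let $b(x)=1$ if $G_u(x)>1/2$, and $b(x)=0$ otherwise. Let $Z$ be the set of $x$ such that $|G_u(x)-\frac12|\le\frac14$ or $\max_i|D_iG_u(x)|\ge\frac14$. For $z=(v,x^{uv})$, set
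\[
g(z)=1-b(x),\qquad g(z^+)=\begin{cases}0&\text{if }x\in Z,\\ g(z)&\text{otherwise.}\end{cases}
\]
If $x\notin Z$, then $b$ takes the same value at $x$ and at all its neighbors in the hypercube. So the only arcs that $g$ can violate are the arcs $(z,z^+)$ with $x\in Z$.

The function $f_{uv}$ takes values in $\{0,1\}$. Thus $|G_u(x)-\frac12|\le\frac14$ implies $|f_{uv}(x)-G_u(x)|\ge\frac14$, and $Z$ has measure at most $16\|f_{uv}-G_u\|_2^2+\beta_u$. Likewise, $g(z)=f(z)$ implies $f_{uv}(x)\ne b(x)$, and hence $|f_{uv}(x)-G_u(x)|\ge\frac12$. This event has measure at most $4\|f_{uv}-G_u\|_2^2$.

The terms $m(f)$ and $K\Pr[\cdot]$ in \eqref{eq:cut} are non-negative. Averaging over $v$, we obtain $R(f)\ge1-\mathbb E_v[\Delta_v]\ge1-3\eps$.

So $R^*\le\frac12+3\eps$ in the Yes case and $R^*\ge1-3\eps$ in the No case. The ratio of these bounds tends to $2$ as $\eps$ tends to $0$. \qed

\end{document}
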